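\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\V}{\mathbb V}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\af}{\mathfrak a}
\newcommand{\mf}{\mathfrak m}
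\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Sel}{\mathscr S}
\newcommand{\tSel}{\widetilde{\mathscr S}}
\newcommand{\disk}{{]\underline b[}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\BK}{BK}

\title{The Chabauty--Kim--Kantor Method\\ via Universal Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corwin and Zehavi showed that a dimension inequality for a finite-type
quotient of the relative completion yields analytic functions vanishing on
integral points. They deduced the inequality from the Bloch--Kato conjecture
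for curves of genus at least $2$ and for certain modular curves. We give a
short proof of both results. Our quotients are the monodromy groups of the
truncated universal deformation of the Gauss--Manin local system. Their graded
pieces are built from symmetric powers, so the inequality reduces to a count
of monomials. The Selmer spaces are spaces of cocycles of a Tannaka group, and
the Bloch--Kato logarithm is restriction to the Hodge cocharacter. The argument
treats both classes of curves at once, needs no Eisenstein classes, and does
not use Faltings' finiteness theorem for abelian varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Corwin and
Zehavi~\cite{CZ} on the Chabauty--Kim method for relative completions. The
theorem has a geometric half, the \emph{relative cutter}, and an arithmetic
half, which verifies the hypothesis of the cutter. They are stated in
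\S\ref{ss:main} as Theorems~\ref{thm:cutter} and~\ref{thm:main}.

\subsection{Motivation: Relative Chabauty--Kim Theory}

Kim's method~\cite{Kim05,Kim09} constrains the integral points of a curve
through the unipotent fundamental group. The method of
Lawrence and Venkatesh~\cite{LV} constrains them through the reductive
monodromy group of a family of abelian varieties. Kantor~\cite{Kan} proposed to
combine the two by means of the relative completion, which is an extension of
the monodromy group by a pro-unipotent group. Corwin and Zehavi carried this
out, and obtained functions vanishing on integral points that do not come from
the unipotent fundamental group. Our aim is to reach these functions directly
from the comparison theorem of $p$-adic Hodge theory.

\subsection{Main Results}\label{ss:main}

\subsubsection{The Relative Cutter}

We keep the setting of~\cite{CZ}. Let $X$ be a smooth geometrically connected
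curve over a number field $K$, and put $\overline X=X_{\overline K}$. Let
\[
Y\xrightarrow{\ h\ }X'\xrightarrow{\ \pi\ }X
\]
be a \emph{Kodaira--Parshin family}. This means that $h$ is a polarized abelian
scheme of positive relative dimension, $\pi$ is a finite \'etale cover, and
the monodromy is full: if $\V=R^1h_*\Qp$, then the geometric monodromy group
$\Rc$ of $\Lc=\pi_*\V$ at a point $b$ has identity component
$\prod_{y\mapsto b}\Sp(\V_y)$. There are two cases.
\begin{itemize}
\item In the \emph{modular case}, $X'=X$ is a modular curve and $Y$ is the
universal elliptic curve.
\item In the \emph{genus $\ge2$ case}, $X$ is projective of genus at least
$2$. A family exists by~\cite[Theorem~8.1]{LV}.
\end{itemize}
As in~\cite{CZ}, an affine curve of genus at least $2$ is handled on its
compactification, which only enlarges the set of integral points.

Fix a finite set $S$ of finite places such that $X$, its compactification and
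boundary, and the family have good reduction outside $S$, the family being
semistable at the cusps. Let $\Xc/\Oc_{K,S}$ be the model. Fix a prime $p$ whose
set of places $S_p$ is disjoint from $S$, a place $v\mid p$, and a basepoint
$b\in\Xc(\Oc_{K,S})$, with residue disk $\disk$ at $v$. Put $T=S\cup S_p$, and
let $G_T$ be the Galois group of the maximal extension of $K$ unramified
outside $T$.

The relative completion is the Tannaka group at $b$ of the lisse sheaves on
$\overline X$ that are iterated extensions of objects of
$\langle\Lc\rangle_\otimes$. A \emph{finite-type motivic quotient} is an
algebraic quotient
\[
1\longrightarrow\Uc\longrightarrow\Gc\longrightarrow\Rc\longrightarrow1
\]
of it with Galois-stable kernel. Write $P_x$ for the right $\Gc$-torsor of
paths from $b$ to $x$. A superscript $\dR$ denotes the result of applying
Fontaine's functor $D_\dR$ at $v$ to a representation or to a coordinate ring;
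by Fact~\ref{fact:comparison} this gives the de Rham realization. Let $\varphi$
be the $K_v$-linear Frobenius, that is, the $[k_v:\mathbb F_p]$-th power of the
semilinear one. Let $\Gc^\varphi\subseteq\Gc^\dR$ be its fixed subgroup, let
$F^0\Gc^\dR$ be the zero locus of $F^1\Oc(\Gc^\dR)$, and set
\[
\Fil=\Gc^\dR/F^0\Gc^\dR,\qquad \mathscr M=[\Gc^\varphi\backslash\Fil].
\]

Consider right $\Gc$-torsors $Q$ over a $K_v$-algebra $\Lambda$, with a
compatible Galois action for which $\Oc(Q)$ is a union of finite-dimensional
continuous representations. Such a torsor is
\begin{itemize}
\item \emph{finite} at $w\mid p$ if it has a $G_w$-fixed point over
$\Lambda\otimes_{\Qp}B_\cris$;
\item \emph{unramified} at $w$ if it has a point fixed by the inertia group $I_w$;
\item \emph{neutral} if $Q/\Uc$ has a Galois-fixed point.
\end{itemize}
These points are only required to exist \'etale locally on $\Lambda$. For
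$S_p\subseteq T'\subseteq T$, let $\Sel_{T'}$ be the stack of neutral
$G_T$-equivariant torsors that are finite above $p$ and unramified at
$T\setminus T'$. Let $\Sel_v$ be the stack of neutral finite $G_v$-equivariant
torsors. Adding a fixed point of $Q/\Uc$ to the data gives $\tSel_{T'}$ and
$\tSel_v$. Finally, put
\[
\Sigma_b^{\rm loc}=\{x\in\disk(K_v):P_x\in\Sel_v(K_v)\},\qquad
\Sigma_b^{\rm glob}=\{x\in\Xc(\Oc_{K,S})\cap\disk:P_x\in\Sel_{T'}(K_v)\}.
\]

\begin{theorem}[The relative cutter]\label{thm:cutter}
For every finite-type motivic quotient, $\tSel_{T'}$ and $\tSel_v$ are schemes
of finite type, and $\Sel_{T'}$ and $\Sel_v$ are Artin stacks of finite type.
De Rham realization defines a morphism $\BK:\Sel_v\to\mathscr M$. Parallel
transport of the Hodge filtration defines an analytic map
$\Phi:\disk\to\Fil$. Moreover:
\begin{enumerate}
\item The following diagram, whose unlabelled vertical maps are
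$x\mapsto P_x$, is $2$-commutative.
\[
\begin{tikzcd}[column sep=large]
\Sigma_b^{\rm glob}\arrow[r]\arrow[d]&\Sigma_b^{\rm loc}\arrow[r,hook]\arrow[d]
&\disk(K_v)\arrow[d,"{[\Phi]}"]\\
\Sel_{T'}(K_v)\arrow[r,"\mathrm{loc}_v"]&\Sel_v(K_v)\arrow[r,"\BK"]&\mathscr M(K_v)
\end{tikzcd}
\]
\item If
\begin{equation}\label{eq:ineq}
\dim\tSel_{T'}+\dim\Gc^\varphi+\dim F^0\Gc^\dR<\dim\Gc^\dR,
\end{equation}
then a nonzero analytic function on $\disk$ vanishes on $\Sigma_b^{\rm glob}$,
and $\Sigma_b^{\rm glob}$ is finite.
\end{enumerate}
\end{theorem}

\subsubsection{Arithmetic Applications}

Now let $K=\Q$. We assume the same consequence of the Bloch--Kato conjecture
as~\cite{CZ}. Write $W^+$ for the subspace of $W$ fixed by complex conjugation.

\begin{conjecture}[{Bloch--Kato; cf.~\cite[Lemma~2.10]{BCL}}]\label{conj:BK}
Every pure geometric $p$-adic representation $W$ of $G_\Q$ of weight at most
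$-3$ satisfies
\[
\dim H^1_f(\Q,W)=\dim H^1_f(\Qp,W)-\dim W^+.
\]
\end{conjecture}

In \S\ref{s:tower} we construct an explicit tower $(\Gc_n)_{n\ge1}$ of
finite-type motivic quotients. The trivial representation of $\Rc$ does not
occur in their unipotent radicals, so they have no nontrivial quotient in
common with the unipotent fundamental group.

\begin{theorem}[Arithmetic finiteness]\label{thm:main}
Let $K=\Q$ and assume Conjecture~\ref{conj:BK}. In both the modular and the
genus $\ge2$ case:
\begin{enumerate}
\item For all large $n$, the quotient $\Gc_n$ satisfies~\eqref{eq:ineq} for
every $T'$ and every integral basepoint.
\item The set $\Xc(\mathbb Z[1/S])$ is finite.
\end{enumerate}
\end{theorem}

In~\cite{CZ} the modular curve is required to have enough Eisenstein classes.
That hypothesis is not needed here.

\subsection{Relation to Earlier Work}

The statements and the neutral Selmer stacks are due to Corwin and Zehavi,
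building on~\cite{Kan}. We start from the same comparison and weight theorems
as they do, recalled in \S\ref{s:real}, and use none of their lemmas. The proof
is shortened in five places.
\begin{itemize}
\item One explicit tower replaces both the theory of supported quotients
\cite[\S3.3, Appendix~D]{CZ} and the Eisenstein analysis~\cite[\S6.1]{CZ}.
\item Our tower saves a positive proportion of its dimension, which absorbs the
bad primes. The finite descent and the inertia estimates of
\cite[\S\S4.3, 6.2.1]{CZ} are therefore unnecessary.
\item Selmer spaces and the logarithm are described by cocycles, in place
of~\cite[\S\S4.4, 5.4]{CZ}.
\item Density of the period map is proved algebraically. This removes the
comparison with complex Hodge theory~\cite[\S5.3, Appendix~B]{CZ}.
\item To pass from the cutter to all integral points, \cite{CZ} invokes
Faltings' finiteness theorem for abelian varieties, which itself implies the
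Mordell conjecture. We need only Faltings' elementary lemma on semisimple
representations, as in~\cite{LV}.
\end{itemize}

Several ingredients have precedents. The description of unipotent Selmer
varieties by Tannakian cocycles, with the logarithm given by evaluation, is due
to Dan-Cohen--Wewers~\cite{DCW}, Corwin~\cite{Cor}, and
Corwin--Dan-Cohen~\cite{CDC}; the last paper also uses splittings of the Hodge
filtration. Normalization at Frobenius is Besser's argument~\cite{Bes}.
Lemma~\ref{lem:dense} is the standard fact that a Picard--Vessiot ring is
differentially simple~\cite{PS}, and Lemma~\ref{lem:bounded} is close in spirit
to Wang-Erickson's moduli of representations over a
pseudorepresentation~\cite{WE}. Galois actions and weights on deformation rings
of local systems were studied by Litt~\cite{Litt}, and their Hodge theory by
Eyssidieux--Simpson~\cite{ES}. The shape of the Selmer estimate is
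Kim's~\cite{Kim09}, and the use of symmetric powers follows
Coates--Kim~\cite{CK}.

For the unipotent fundamental group, the dimension inequality was deduced from
the Bloch--Kato conjecture in~\cite{Kim09}. Zehavi~\cite{Zeh} recently proved
it unconditionally for projective curves over $\Q$ and odd $p$, by
noncommutative Iwasawa theory. Those results produce Kim's functions rather
than the relative ones, and we do not use them.

\subsection{Plan of Paper}
\begin{itemize}
\item \S\ref{s:real} states the results that we quote.
\item \S\ref{s:tower} constructs the tower $(\Gc_n)$.
\item \S\ref{s:selmer} identifies the Selmer spaces with spaces of cocycles.
\item \S\ref{s:period} constructs $\Phi$ and $\BK$ and proves
Theorem~\ref{thm:cutter}.
\item \S\ref{s:app} proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Realizations of the Relative Completion}\label{s:real}

This section records three known results. Fix a finite-type motivic quotient
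$\Gc$. By a \emph{$\Gc$-module} we mean a finite-dimensional representation $E$
of $\Gc$ with a compatible continuous action of $G_T$ that is crystalline above
$p$. Its twist at $x$ is $E_x=P_x\times^\Gc E$.

\begin{fact}[{Olsson's comparison theorem;
\cite[Theorems~1.8 and~1.11, \S\S7--8]{Ols}}]\label{fact:comparison}\leavevmode
\begin{enumerate}
\item For $w\mid p$ and $x\in\Xc(\Oc_w)$, the ring $\Oc(P_x)$ is a union of
finite-dimensional crystalline representations of $G_w$. For
$x\in\Xc(\Oc_{K,S})$ it is unramified outside $T$.
\item The group $\Gc^\dR$ is the Tannaka group at $b$ of a full subcategory,
closed under subquotients, of the vector bundles with connection on $X_{K_v}$.
The universal path torsor $\Pc\to X_{K_v}$ of this category has fibre
$P_x^\dR$ at $x\in\Xc(\Oc_v)$.
\item For a $\Gc$-module $E$, the bundle
$\mathcal E=\Pc\times^{\Gc^\dR}E^\dR$ has a filtration by algebraic subbundles
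that induces the Hodge filtration of $E_x^\dR$ at each $x\in\Xc(\Oc_v)$. These
filtrations are functorial and compatible with tensor products and duals, and
$E\mapsto\Gr\mathcal E$ is exact.
\item The horizontal section $s$ of $\Pc$ with $s(b)=1$ converges on $\disk$.
For $x\in\disk(K_v)$, the point $s(x)\in P_x^\dR$ is fixed by $\varphi$.
\end{enumerate}
\end{fact}

Apart from the ramification statement, for which
see~\cite[Proposition~3.3.13]{Kan}, this spells out that the universal \'etale
and crystalline path torsors are associated. We take the theorem in the form
and generality in which it is quoted in~\cite[Appendix~A]{CZ}.
Theorem~\ref{thm:main} uses only the case $K_v=\Qp$.

\begin{fact}[{Negative weights; \cite[Proposition~6.2.4]{Kan}}]\label{fact:weights}
The eigenvalues of $\varphi$ on $\Lie\Uc^\dR$ have strictly negative weights.
In particular, none of them is $1$.
\end{fact}

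\begin{fact}[{Faltings' lemma; \cite[Lemma~2.3]{LV}}]\label{fact:faltings}
Up to isomorphism there are finitely many semisimple $\Qp$-representations of
$G_T$ of a given dimension that are pure of a given weight and have integral
characteristic polynomials of Frobenius outside $T$.
\end{fact}

Fact~\ref{fact:faltings} rests only on the theorems of Hermite and Chebotarev.
It applies to the semisimplifications of the $\Lc_x$ for $x\in\Xc(\Oc_{K,S})$.

\section{A Tower of Finite-Type Motivic Quotients}\label{s:tower}

This section defines $\Gc_n$ and computes the graded pieces of its unipotent
radical.

Let $\af=\mathfrak{sp}(\V)$. For a connected component $C$ of $\overline X{}'$,
put $M_C=H^1(C,\af)^\vee$. Full monodromy gives $H^0(C,\af)=0$. Also
$H^2(C,\af)=0$, either because $C$ is affine or by duality. Since $C$ has
negative Euler characteristic, $M_C\neq0$.

Consider deformations of $\V|_C$, together with its symplectic pairing, to
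Artin local $\Qp$-algebras. By the two vanishing statements they have no
automorphisms and are unobstructed. By Schlessinger's criterion~\cite{Sch}
there is a universal deformation over a power series ring $A_C$, whose maximal
ideal satisfies
\[
\mf_C^k/\mf_C^{k+1}=\Sym^kM_C.
\]

\begin{definition}
Let $\V_n$ be the local system on $\overline X{}'$ whose restriction to each
$C$ is the universal deformation modulo $\mf_C^{n+1}$. Let $\Gc_n$ be the
algebraic monodromy group of the $\Qp$-local system $\pi_*\V_n$, and let
$\Uc_n=\ker(\Gc_n\to\Rc)$.
\end{definition}

The sheaf $\pi_*\V_n$ surjects onto $\Lc$ and is an iterated extension of
summands of $\Lc$. A Galois conjugate of a universal deformation is again
universal, and universal deformations are unique up to unique isomorphism. So
$G_K$ acts on $\prod_CA_C$ and on $\V_n$ by transport of structure, and $\Gc_n$
is a finite-type motivic quotient. For a geometric point $y\in C$, write $M_y$
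and $\mf_y$ for $M_C$ and $\mf_C$.

\begin{proposition}[Graded pieces]\label{prop:tower}
For any basepoint $x\in X(K)$, the graded pieces of the descending central
series of $\Lie\Uc_n$ are the Galois representations
\[
W_{k,x}=\bigoplus_{y\mapsto x}\af_y\otimes\Sym^kM_y\qquad(1\le k\le n).
\]
\end{proposition}

\begin{proof}
The group $\Uc_n$ is contained in the unipotent group
\[
N_n=\prod_{y\mapsto x}\ker\bigl(\Sp(\V_{n,y})\to\Sp(\V_y)\bigr),\qquad
\Lie N_n\simeq\bigoplus_{y\mapsto x}\af_y\otimes\mf_y/\mf_y^{n+1}.
\]
Each $\af_y$ is perfect, so the descending central series of $N_n$ is its
$\mf$-adic filtration, with graded pieces $W_{k,x}$. It remains to show that
$\Uc_n=N_n$. A subgroup of a unipotent group that surjects onto the
abelianization is the whole group, so we may take $n=1$.

Now $\Uc_1$ is an $\Rc^\circ$-submodule of $\bigoplus_y\af_y\otimes M_y$, and
the $\af_y$ are pairwise nonisomorphic absolutely simple $\Rc^\circ$-modules.
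If $\Uc_1$ is proper, it is therefore killed by the map to $\af_y$ defined by
some nonzero $\xi\in M_y^\vee=H^1(C,\af)$. The first-order deformation with
class $\xi$ is an extension of $\V_y$ by itself. It is a representation of the
stabilizer of $y$ in $\Gc_1$ on which $\Uc_1$ acts trivially. This stabilizer is
reductive modulo $\Uc_1$, so the extension splits, and in particular splits
over $\pi_1(C,y)$. As $\af$ is a direct summand of $\End\V$, we get $\xi=0$, a
contradiction.
\end{proof}

\begin{lemma}[Weights]\label{lem:pure}
The Jordan--H\"older factors of $W_{k,x}$ are geometric and pure of weights at
most $-k$.
\end{lemma}

\begin{proof}
The sheaf $\af(-1)\simeq\Sym^2\V$ is a summand of the second direct image of
$\Qp$ under $Y\times_{X'}Y\to X'$. By the Leray spectral sequence over a curve,
$H^1(\overline X{}',\af)$ is a subquotient of
$H^3((Y\times_{X'}Y)_{\overline K},\Qp(1))$. The latter has weights at least
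$1$ because the variety is smooth~\cite{Del}. Hence $M=\bigoplus_CM_C$ has
weights at most $-1$. Finally, $W_{k,x}\subseteq\End(\Lc_x)\otimes\Sym^kM$, and
$\End(\Lc_x)$ is pure of weight $0$.
\end{proof}

\begin{remark}[The adjoint-supported tower]
For projective $X$, the group $\Gc_n$ is the $n$-th term of the maximal
adjoint-supported tower of~\cite{CZ}, although we do not need this. Indeed,
after choosing a Levi subgroup, the radical of any adjoint-supported quotient
of finite type has Lie algebra $\bigoplus_y\af_y\otimes J_y$, with the
stabilizer of $y$ acting trivially on $J_y$. Up to scalars, the only
equivariant maps $\af_y\otimes\af_{y'}\to\af_{y''}$ are the brackets with
$y=y'=y''$. So the bracket comes from a commutative product on each $J_y$, and
the Jacobi identity makes this product associative. Since $(J_y/J_y^2)^\vee$
embeds in $H^1(C,\af)$, the $k$-th graded piece has dimension at most
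$\dim W_{k,x}$. Our tower attains this bound.
\end{remark}

\section{Selmer Spaces as Spaces of Cocycles}\label{s:selmer}

This section treats an arbitrary finite-type motivic quotient $\Gc$.
\begin{itemize}
\item \S\ref{ss:cocycles} introduces normalized cocycles and proves a
boundedness lemma.
\item \S\ref{ss:algebraicity} deduces the algebraicity of the Selmer stacks and
bounds their dimension.
\end{itemize}

\subsection{Normalized Cocycles}\label{ss:cocycles}

Let $\mathcal C$ be the category of finite-dimensional $\Qp$-representations of
$G_T$ that are crystalline above $p$. Then $D_\dR$ is a $K_v$-valued fibre
functor on $\mathcal C$. Let $\Gamma$ be its group scheme of tensor
automorphisms. By Tannakian duality~\cite[Proposition~3.11]{DM},
representations of $\Gamma$ are the same as $K_v$-module objects of
$\mathcal C$, and likewise for ind-objects. In particular,
\begin{equation}\label{eq:ext}
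H^1(\Gamma,W^\dR)=\Ext^1_{\mathcal C}(\Qp,W)\otimes K_v=H^1_f(G_T,W)\otimes K_v,
\end{equation}
where $H^1_f(G_T,W)$ has no local condition at $S$. Every finite-dimensional
representation of $\Gamma$ is a summand of some $W^\dR$, so the groups $\Ext^1$
between such representations are finite-dimensional.

The crystalline representations of $G_v$ give in the same way a group
$\Gamma_v$, with a map $\Gamma_v\to\Gamma$. Frobenius is a point
$\varphi\in\Gamma_v(K_v)$. A filtered fibre functor over a field of
characteristic zero is split by a grading~\cite[Theorem~1.3]{Zie}, so we may
fix a cocharacter $\mu:\Gm\to\Gamma_v$ that splits the Hodge filtration. We use
the same letters for the images in $\Gamma$. Everything in this subsection also
holds for $\Gamma_v$.

\begin{definition}[Normalized cocycles]
For an algebraic group $H$ with an action of $\Gamma$, let $Z(H)(\Lambda)$ be
the set of morphisms $c:\Gamma_\Lambda\to H_\Lambda$ such that
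\[
c(\gamma\gamma')=c(\gamma)\cdot\gamma(c(\gamma')),\qquad c(\varphi)=1.
\]
\end{definition}

Thus $Z(H)$ classifies equivariant $H$-torsors with a $\varphi$-fixed point $q$.
The corresponding cocycle $c_q$ is defined by $\gamma(q)=q\cdot c_q(\gamma)$.

Choose a finite-dimensional subspace of $\Oc(\Gc)$ that generates it as an
algebra and is stable under translations and under $G_T$. Let $E$ be its direct
sum with $\Lc_b$. This is a faithful $\Gc$-module whose matrix coefficients
generate $\Oc(\Gc)$. Let $\rho$ be the action of $\Gamma$ on $E^\dR$. A cocycle
$c\in Z(\Gc^\dR)(\Lambda)$ is determined by the twisted representation
\[
\rho_c(\gamma)=c(\gamma)\rho(\gamma)\qquad\text{on }E^\dR\otimes\Lambda.
\]
For a finite-dimensional subspace $B\subseteq\Oc(\Gamma)$, let $Z_B(\Gc^\dR)$
consist of the $c$ for which $\rho_c$ has entries in $B\otimes\Lambda$. It is a
closed subscheme of the affine space $B\otimes\End(E^\dR)$. Indeed, it is cut
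out by the conditions that $\rho_c$ be a homomorphism, that
$\rho_c(\varphi)=\rho(\varphi)$, and that $\rho_c\rho^{-1}$ take values in
$\Gc^\dR$. Define $Z_B(\Uc^\dR)$ in the same way, and define $Z_B(\Rc^\dR)$
using $\Lc_b$ in place of $E$.

\begin{lemma}[Boundedness]\label{lem:bounded}
Fix a finite set $\mathcal I$ of simple representations of $\Gamma$ and an
integer $N$. Consider the representations with a filtration of length $N$ whose
graded pieces are direct sums of members of $\mathcal I$. Their matrix
coefficients span a finite-dimensional subspace of $\Oc(\Gamma)$.
\end{lemma}

\begin{proof}
It suffices to treat finite-dimensional representations $V$. Let $B_V$ be the
coalgebra of matrix coefficients of $V$. Since $B_{V\oplus V'}=B_V+B_{V'}$, it
is enough to bound $\dim B_V$.

The dual algebra $A=B_V^\vee$ acts faithfully on $V$, and $A$-modules form a
full subcategory of the representations of $\Gamma$. The radical $J$ of $A$
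satisfies $J^N=0$. The simple $A$-modules belong to $\mathcal I$, so there are
finitely many possibilities for the module $A/J$. For a simple $A$-module $L$,
the sequence $0\to J\to A\to A/J\to0$ gives
\[
\Hom_A(J/J^2,L)=\Ext^1_A(A/J,L)\subseteq\Ext^1_\Gamma(A/J,L).
\]
This bounds the dimension of the semisimple module $J/J^2$. Each $J^i/J^{i+1}$
is a quotient of $(J/J^2)^{\otimes i}$, so $\dim A$ is bounded.
\end{proof}

\subsection{Algebraicity of the Selmer Stacks}\label{ss:algebraicity}

\begin{proposition}[Selmer schemes]\label{prop:selmer}
There is an isomorphism $\tSel_T\simeq Z(\Uc^\dR)$, and this functor is an
affine scheme of finite type. The same holds for $\tSel_v$, with $\Gamma_v$ in
place of $\Gamma$. Each $\tSel_{T'}$ is a locally closed subscheme of
$\tSel_T$, and
\begin{equation}\label{eq:selmerbound}
\dim\tSel_{T'}\le\dim\tSel_T\le\sum_W\dim H^1_f(G_T,W),
\end{equation}
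where $W$ runs over the Jordan--H\"older factors of $\Lie\Uc$, with
multiplicity.
\end{proposition}

\begin{proof}
\textbf{Identification.}
A $\Gc$-torsor $Q$ with a fixed point of $Q/\Uc$ is the same as an equivariant
$\Uc$-torsor $Q'$, namely the fibre of $Q$ over that point. If $Q$ is finite at
$w$, then $\Oc(Q)\otimes B_\cris\simeq\Oc(\Gc)\otimes\Lambda\otimes B_\cris$
equivariantly, after an \'etale cover. So $\Oc(Q)$ and its quotient $\Oc(Q')$
are unions of crystalline representations. Conversely, suppose that $\Oc(Q')$
is such a union. Then $\Spec D_\cris(\Oc(Q'))$ is a torsor under a unipotent
group over an affine base. It therefore has a section, which makes $Q$ finite
at $w$.

By Tannakian duality, $\tSel_T(\Lambda)$ is thus the groupoid of
$\Gamma$-equivariant $\Uc^\dR$-torsors over $\Lambda$. By
Fact~\ref{fact:weights} and induction along the central series,
$u\mapsto u^{-1}\varphi(u)$ is an automorphism of the scheme $\Uc^\dR$. Hence
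each of these torsors has exactly one $\varphi$-fixed point, and
$\tSel_T\simeq Z(\Uc^\dR)$.

\smallskip\noindent\textbf{Finite type.}
The $\Gc$-module $E$ has a filtration with trivial $\Uc$-action on the graded
pieces. Twisting by a $\Uc^\dR$-valued cocycle does not change these pieces.
Lemma~\ref{lem:bounded} therefore gives a single $B$, independent of $\Lambda$,
with $Z(\Uc^\dR)=Z_B(\Uc^\dR)$. Both steps apply verbatim to $\tSel_v$.

\smallskip\noindent\textbf{Dimension.}
The tangent space at a closed point $c$ consists of the cocycles that vanish at
$\varphi$ and take values in the twist of $\Lie\Uc^\dR$ by $c$. It injects into
$H^1$ of this twist, since $\varphi$ fixes no nonzero vector. Twisting does not
change the graded pieces of the descending central series, so~\eqref{eq:ext}
gives~\eqref{eq:selmerbound}.

\smallskip\noindent\textbf{Conditions away from $p$.}
Put $\Lambda=\Oc(\tSel_T)$ and choose a section of the universal $\Uc$-torsor.
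The twist of $E$ is then a continuous representation
$r:G_T\to\GL(E\otimes\Lambda)$. Let $r_0$ be the untwisted one. The
$I_w$-fixed points of the $\Gc$-torsor are the $g\in\Gc$ such that
$r(\sigma)g=gr_0(\sigma)$ for all $\sigma\in I_w$. The entries of $r$ and $r_0$
lie in $B'\otimes\Lambda$ for a finite-dimensional space $B'$ of functions on
$I_w$. So it suffices to test elements $\sigma_1,\dots,\sigma_m$ for which
evaluation $B'\to\Qp^m$ is injective. The unramified locus is thus the preimage
under $(r(\sigma_i))_i$ of the $\Gc$-conjugacy class of $(r_0(\sigma_i))_i$,
because $\Gc$ maps smoothly onto this class. The class is locally closed in
$\GL(E)^m$.
\end{proof}

Two fixed points of $Q/\Uc$ differ by a Galois-fixed point of $\Rc$. Hence
$\Sel_{T'}=[\tSel_{T'}/\Rc^{G_T}]$ and $\Sel_v=[\tSel_v/\Rc^{G_v}]$ are Artin
stacks of finite type.

\section{The Period Map and the Bloch--Kato Logarithm}\label{s:period}

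This section proves Theorem~\ref{thm:cutter}.
\begin{itemize}
\item \S\ref{ss:period} constructs the period map and proves its density.
\item \S\ref{ss:cutter} constructs the logarithm and derives the cutter.
\end{itemize}

\subsection{The Period Map and its Density}\label{ss:period}

Let $\Flag$ be the variety of filtrations of $E^\dR$ with the same graded
dimensions as the Hodge filtration, and let $o\in\Flag$ be the Hodge filtration
itself. In a basis of eigenvectors for $\mu$, the matrix entries are
homogeneous generators of $\Oc(\Gc^\dR)$. The ideal generated by $F^1$ is
therefore generated by the entries of positive degree, and their vanishing says
that $o$ is preserved. So $F^0\Gc^\dR$ is the stabilizer of $o$, and we identify
$\Fil$ with the orbit of $o$.

For a cocycle $c$ of $\Gamma$ or $\Gamma_v$ with values in $\Gc^\dR$, let
\[
\lambda(c)=\text{the filtration defined by the cocharacter }\rho_c\circ\mu.
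\]
If $q$ is a $\varphi$-fixed point of an equivariant torsor $Q$, then $q$
identifies $\rho_{c_q}$ with the representation $Q\times^{\Gc^\dR}E^\dR$. So
$\lambda(c_q)$ is the pullback along $q$ of the Hodge filtration of that
representation. In particular,
\begin{equation}\label{eq:equivariant}
\lambda(c_{qg})=g^{-1}\lambda(c_q)\qquad(g\in\Gc^\varphi).
\end{equation}

A point $q$ of $\Pc$ over $x$ gives an isomorphism $E^\dR\to\mathcal E_x$.
Pulling back the filtration of $\mathcal E_x$ defines an algebraic morphism
$\Psi:\Pc\to\Flag$, with $\Psi(qg)=g^{-1}\Psi(q)$. The \emph{period map} is the
analytic map
\[
\Phi=\Psi\circ s:\disk\longrightarrow\Flag.
\]
For $x\in\disk(K_v)$, the point $s(x)$ is fixed by $\varphi$. It defines a
normalized cocycle $c_x=c_{s(x)}$ of $\Gamma_v$, and of $\Gamma$ if $x$ is an
$S$-integral point. By Fact~\ref{fact:comparison}(3),
\begin{equation}\label{eq:key}
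\Phi(x)=\lambda(c_x).
\end{equation}

\begin{lemma}[Density]\label{lem:dense}
The variety $\Pc$ is geometrically irreducible. For every proper closed subset
$\mathcal Z\subset\Pc$, a nonzero analytic function on $\disk$ vanishes on
$s^{-1}(\mathcal Z)$, and $s^{-1}(\mathcal Z)$ has finitely many $K_v$-points.
\end{lemma}

\begin{proof}
Regard $\Oc_\Pc$ as an ind-object of the category of connections in
Fact~\ref{fact:comparison}(2). It corresponds to the regular representation of
$\Gc^\dR$. The functions vanishing on the formal germ of $s$ at $b$ form a
quasi-coherent ideal. This ideal is stable under the connection, since $s$ is
horizontal, so it is a subobject. Its fibre at $b$ is a translation-stable space
of functions on $\Gc^\dR$ that all vanish at $1$. Hence the ideal is zero.

Let $X^\circ\subseteq X_{K_v}$ be the generic fibre of an affine neighbourhood
of the reduction of $b$, and let $z$ be a parameter on $\disk$ centred at $b$.
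We have shown that
\[
s^*:\Oc(\Pc|_{X^\circ})\longrightarrow\Oc(\disk)\subseteq K_v[[z]]
\]
is injective. So the dense open subset $\Pc|_{X^\circ}$ is geometrically
integral. For the second assertion, pull back a nonzero regular function on
$\Pc|_{X^\circ}$ that vanishes on $\mathcal Z$. The $K_v$-points of $\disk$ lie
in a closed subdisk, where a nonzero analytic function has finitely many zeros.
\end{proof}

\begin{proposition}[The target of the period map]\label{prop:orbit}
The image of $\Psi$ is $\Fil$. In particular, $\Phi$ is an analytic map to
$\Fil$.
\end{proposition}

\begin{proof}
Work over $\overline K_v$. The image of $\Psi$ is a union of $\Gc^\dR$-orbits,
one of which is $\Fil$. Apply Fact~\ref{fact:comparison}(3) to
$\Lie\Gc\subseteq\End E$. It shows that the stabilizer of $\Psi(q)$ has Lie
algebra isomorphic to a fibre of $F^0$ of the adjoint bundle. So all these
orbits have dimension $\dim\Fil$.

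Consider the algebraic group $H=\Gc^\dR\cdot\rho(\mu(\Gm))\subseteq\GL(E^\dR)$.
For $x\in\disk(K_v)$, the filtration $\Phi(x)$ is split by the cocharacter
$\rho_{c_x}\circ\mu$ of $H$. This cocharacter fixes $\Phi(x)$ and generates $H$
together with $\Gc^\dR$, so $\Phi(x)$ has the same orbit under both groups. A
maximal torus of $H$ has only finitely many cocharacters with given weights on
$E^\dR$. Hence the points $\Phi(x)$ lie in finitely many $\Gc^\dR$-orbits.

By Lemma~\ref{lem:dense} the points $s(x)$ are dense in $\Pc$, so the closure
of $\Psi(\Pc)$ is irreducible of dimension $\dim\Fil$. Every orbit in
$\Psi(\Pc)$ is open in this closure, so there is only one. As $\Pc$ is reduced,
$\Psi$ factors through the scheme $\Fil$.
\end{proof}

\begin{corollary}\label{cor:cut}
Let $\Sigma\subseteq\disk(K_v)$. If the Zariski closure of $\Phi(\Sigma)$ has
dimension less than $\dim\Fil$, then a nonzero analytic function on $\disk$
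vanishes on $\Sigma$, and $\Sigma$ is finite.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dense} to the preimage of this closure under $\Psi$.
\end{proof}

\subsection{The Logarithm and the Cutter}\label{ss:cutter}

Let $c$ be a cocycle over $\Lambda$ with values in $\Uc^\dR$. Since $\Gm$ is
linearly reductive and $\Uc^\dR$ is unipotent, $c\circ\mu$ is a coboundary.
Thus $\rho_c\circ\mu$ is conjugate to $\rho\circ\mu$ under $\Uc^\dR(\Lambda)$,
and $\lambda(c)\in\Fil(\Lambda)$. By Proposition~\ref{prop:selmer}, $\lambda$
defines morphisms from $\tSel_v$ and $\tSel_{T'}$ to $\Fil$.

An object $Q$ of $\Sel_v$ lifts \'etale locally to $\tSel_v$. The
$\varphi$-fixed locus of $Q^\dR$ is therefore locally nonempty, and so is a
$\Gc^\varphi$-torsor. By~\eqref{eq:equivariant}, $q\mapsto\lambda(c_q)$ is an
equivariant map from this torsor to $\Fil$. Such a torsor and map are exactly
an object of $[\Gc^\varphi\backslash\Fil]$. This defines
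\[
\BK:\Sel_v\longrightarrow\mathscr M.
\]
It sends $Q$ to $Q^\dR$ with its Frobenius and Hodge reductions, so it is the
logarithm of~\cite{CZ}. (There the Hodge reduction is described by lifting to
$B_\dR^+$. Such points preserve filtrations, and an inclusion of
$F^0\Gc^\dR$-torsors is an equality.)

\begin{proof}[Proof of Theorem~\ref{thm:cutter}]
Only (1) and (2) remain. The left square in (1) commutes by definition. For the
right square, $s(x)$ trivializes the $\varphi$-fixed locus of $P_x^\dR$, and
$\lambda(c_{s(x)})=\Phi(x)$ by~\eqref{eq:key}.

Let $x\in\Sigma_b^{\rm glob}$. Over $\overline K_v$, the torsor $P_x$ lifts to a
point $c_q$ of $\tSel_{T'}$. The $\varphi$-fixed points $q$ and $s(x)$ of
$P_x^\dR$ differ by an element of $\Gc^\varphi$. By~\eqref{eq:equivariant}
and~\eqref{eq:key}, $\Phi(x)$ lies in the image of
\[
\Gc^\varphi\times\tSel_{T'}\longrightarrow\Fil,\qquad(g,c)\longmapsto g\lambda(c).
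\]
Inequality~\eqref{eq:ineq} says that the source has smaller dimension than the
target. Now apply Corollary~\ref{cor:cut}.
\end{proof}

\section{Applications to Integral Points}\label{s:app}

This section proves Theorem~\ref{thm:main}. Throughout, $K=\Q$.
\begin{itemize}
\item \S\ref{ss:count} bounds the Selmer schemes of $\Gc_n$, uniformly in the
basepoint.
\item \S\ref{ss:finite} deduces the inequality and the finiteness of all
integral points.
\end{itemize}

\subsection{The Selmer Estimate}\label{ss:count}

\begin{lemma}[Finitely many constituents]\label{lem:JH}
Let $V$ be a $\Gc$-module. As $x$ ranges over $\Xc(\mathbb Z[1/S])$, the
Jordan--H\"older factors of the Galois representations $V_x$ form a finite set.
\end{lemma}

\begin{proof}
After filtering $V$, we may assume that $\Uc$ acts trivially. The representation
$\Lc_b$ of the reductive group $\Rc$ is faithful and self-dual. So $V$ is a
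quotient, as a $\Gc$-module, of a finite sum of modules
$\Lc_b^{\otimes m}\otimes H_m$, where $H_m=\Hom_\Rc(\Lc_b^{\otimes m},V)$. Then
$V_x$ is a quotient of the sum of the $\Lc_x^{\otimes m}\otimes H_m$. The $H_m$
do not depend on $x$, so Fact~\ref{fact:faltings} gives the result.
\end{proof}

Put $t(W)=\dim W^\dR/F^0W^\dR$, which is additive in $W$. Let $\tSel_{n,x}$ be
the scheme $\tSel_T$ for the quotient $\Gc_n$ and the basepoint $x$. The numbers
$\dim\Uc_n$ and $t(\Lie\Uc_n)$ do not depend on $x$, the latter by
Fact~\ref{fact:comparison}(3). By Proposition~\ref{prop:tower},
$\dim\Uc_n\to\infty$.

\begin{proposition}[Uniform Selmer bound]\label{prop:count}
Assume Conjecture~\ref{conj:BK}. As $n\to\infty$, uniformly in
$x\in\Xc(\mathbb Z[1/S])$,
\[
\dim\tSel_{n,x}\le t(\Lie\Uc_n)-\bigl(\tfrac13-o(1)\bigr)\dim\Uc_n.
\]
\end{proposition}

\begin{proof}
For $\ell\in S$, let $\sigma_\ell\in G_\ell$ be the $(\deg\pi)!$-th power of a
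Frobenius lift. It fixes every $y\mapsto x$. Let $\chi$ be the cyclotomic
character, and let $m_\ell(W)$ be the algebraic multiplicity of
$\chi(\sigma_\ell)$ as an eigenvalue of $\sigma_\ell$ on $W$. By the local Euler
characteristic formula and local duality,
\[
\dim H^1(\Q_\ell,W)/H^1_{\rm ur}(\Q_\ell,W)
=\dim\Hom_{G_\ell}(W,\Qp(1))\le m_\ell(W).
\]

Let $W$ be a Jordan--H\"older factor of $W_{k,x}$ with $k\ge3$. By
Fact~\ref{fact:weights} we have $H^0(\Qp,W)=0$, so $\dim H^1_f(\Qp,W)=t(W)$
by~\cite[Corollary~3.8.4]{BK}. By Lemma~\ref{lem:pure} the conjecture applies
to $W$, and gives
\[
\dim H^1_f(G_T,W)\le t(W)-\dim W^++\sum_{\ell\in S}m_\ell(W).
\]
By Lemma~\ref{lem:JH}, the factors with $k\le2$ contribute a bounded amount
to~\eqref{eq:selmerbound}. Summing, with $\mathfrak u=\bigoplus_{k=1}^nW_{k,x}$,
we obtain
\[
\dim\tSel_{n,x}\le t(\mathfrak u)-\dim\mathfrak u^+
+\sum_{\ell\in S}m_\ell(\mathfrak u)+O(1).
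\]
It remains to estimate the two middle terms.

\smallskip\noindent\textbf{Complex conjugation: $\dim\mathfrak u^+\ge\frac13\dim\mathfrak u$.}
If complex conjugation exchanges two points $y$, then it fixes a subspace of
half the dimension in the sum of the two corresponding summands of $W_{k,x}$.
If it fixes $y$, then it negates the symplectic form on $\V_y$, so its
eigenspaces are Lagrangian, of dimension $r$ say. Its eigenspaces on $\af_y$
have dimensions $r^2$ and $r^2+r$, both at least $\frac13\dim\af_y$. Whatever
its action on $\Sym^kM_y$, the fixed subspace of $\af_y\otimes\Sym^kM_y$ thus
has at least a third of the dimension.

\smallskip\noindent\textbf{Bad primes: $m_\ell(\mathfrak u)=O(n^{-1}\dim\mathfrak u)$.}
Fix $y$, and let $\alpha_1,\dots,\alpha_d$ be the eigenvalues of $\sigma_\ell$
on $M_y$. Their product is not a root of unity. In the projective case this is
because its square is $\chi(\sigma_\ell)^d$, by Poincar\'e duality. In the
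modular case, $\det M_y$ is a geometric character of $G_\Q$ of negative weight,
hence a positive power of $\chi$ up to a character of finite order. So we may
assume that $\alpha_1$ is not a root of unity.

The eigenvalues of $\sigma_\ell$ on $\bigoplus_{k=1}^n\af_y\otimes\Sym^kM_y$ are
\[
\beta\,\alpha_1^{e_1}\cdots\alpha_d^{e_d},\qquad 1\le e_1+\dots+e_d\le n,
\]
where $\beta$ runs over its eigenvalues on $\af_y$. Given $\beta$ and
$e_2,\dots,e_d$, at most one value of $e_1$ yields $\chi(\sigma_\ell)$. The
proportion of such eigenvalues is therefore at most
$\binom{n+d-1}{d-1}\big/\bigl(\binom{n+d}{d}-1\bigr)=O(1/n)$. The bound is
uniform because $d$ depends only on the component containing $y$.
\end{proof}

\subsection{Finiteness}\label{ss:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Fil_n$ for the filtration space of $\Gc_n$. Its dimension is
$t(\Lie\Gc_n)$, which is independent of the basepoint and at least
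$t(\Lie\Uc_n)$. Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:gap}
\dim\Fil_n-\max_x\dim\tSel_{n,x}\longrightarrow\infty.
\end{equation}
By Fact~\ref{fact:weights}, $\Gc_n^\varphi$ meets $\Uc_n^\dR$ trivially, so
$\dim\Gc_n^\varphi\le\dim\Rc$. Together with~\eqref{eq:selmerbound}, this
proves~(1).

For (2), let $b$ be an integral point, and let $\Sigma$ be the set of
\emph{all} integral points in $\disk$, neutral or not. There are finitely many
residue disks, so it suffices to show that $\Sigma$ is finite. We show that the
reductive parts of the cocycles $c_x$ cost only a bounded number of dimensions.

By Lemmas~\ref{lem:JH} and~\ref{lem:bounded}, applied to $\Lc_b$, the images in
$Z(\Rc^\dR)$ of the $c_x$ with $x\in\Sigma$ all lie in one scheme
$Z_0=Z_{B_0}(\Rc^\dR)$ of finite type. This scheme does not depend on $n$.
By~\eqref{eq:gap} we may choose $n$ such that
\[
\dim Z_0+\max_x\dim\tSel_{n,x}<\dim\Fil_n.
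\]
The same two lemmas, applied to the faithful $\Gc_n$-module $E$, place all the
$c_x$ in one scheme $Z_B(\Gc_n^\dR)$. Let $Z_1$ be its closed subscheme of
cocycles $c$ that map into $Z_0$ and for which $\lambda(c)$ has the same graded
dimensions as $o$. It contains every $c_x$, and $\lambda:Z_1\to\Flag$ is a
morphism.

Let $c$ lie in the fibre of $Z_1\to Z_0$ through $c_x$. Then $cc_x^{-1}$ is a
normalized cocycle with values in $\Uc_n^\dR$, for the action of $\Gamma$
twisted by $c_x$. The path $s(x)$ identifies this twisted group with
$\Uc_n^\dR$ based at $x$. By Proposition~\ref{prop:selmer}, the fibre therefore
embeds in $\tSel_{n,x}$. So every irreducible component of $Z_1$ that contains
some $c_x$ has dimension at most $\dim Z_0+\dim\tSel_{n,x}<\dim\Fil_n$.

By~\eqref{eq:key}, $\Phi(\Sigma)$ lies in the image under $\lambda$ of these
finitely many components. Corollary~\ref{cor:cut} gives a nonzero analytic
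function on $\disk$ that vanishes on $\Sigma$, and $\Sigma$ is finite.
\end{proof}

\end{document}
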